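\documentclass[reqno,11pt,oneside]{amsart}
\usepackage[colorlinks,citecolor=magenta,linkcolor=blue]{hyperref}
\usepackage{amssymb,geometry,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\renewenvironment{proof}{{\noindent\bf Proof.}}{\qed\medskip}

\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathcal T}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\anc}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\begin{document}
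\title{Censored sub-diffusion and random walks with memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{26A33, 60G52, 60F17, 60K50, 05C80}

\begin{abstract}
We identify a random walk behind the censored time-fractional diffusion equation of order $\beta\in(0,1)$ and determine its scaling limit as a process. The walker repeatedly returns to one of its own past positions, with a time lag whose tail has index $\beta$. The limit has a phase transition at $\beta=1/2$ which the equation does not detect. For $\beta\le1/2$, the positions at distinct times become independent. For $\beta>1/2$, the genealogy of the walk converges to a compact random real tree of Hausdorff dimension $1/\beta$, made of coalescing censored stable subordinators, and the walk converges to the Brownian motion indexed by this tree. We find the sharp mean-square regularity of this sub-diffusion and the dimension of its range. Lastly, we prove that it is never trapped, and that during every time interval it comes back arbitrarily close to every point of its past range.
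\end{abstract}

\keywords{Censored fractional derivative, censored stable subordinator, random walk with memory, continuum random tree, sub-diffusion}

\maketitle
\tableofcontents

\section{Introduction}

Time-fractional diffusion equations owe much of their use in modelling to a limit theorem. The Caputo equation of order $\beta\in(0,1)$ governs the scaling limit of a continuous time random walk (CTRW) with heavy-tailed waiting times \cite{MS}. This limit is the fractional kinetic process $B_{\tau_1(t)}$, a Brownian motion run with an inverse stable subordinator. Its paths are continuous, and they are trapped at almost every time.

Du, Toniazzi and Xu \cite{DTX}, following the notion of censoring in \cite{BBC}, introduced the \emph{censored fractional derivative}
\begin{equation}\label{eq:der}
\partial_0^\beta u(t)=\int_0^t\big(u(t)-u(t-r)\big)\nu(r)\dd r,\qquad \nu(r)=\frac{r^{-1-\beta}}{|\Gamma(-\beta)|}.
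\end{equation}
They proved that $-\partial_0^\beta$ generates the censored decreasing $\beta$-stable process, and that this process, started at $t$, reaches $0$ at a finite time $\tau_\infty(t)$. They then proposed a new model of sub-diffusion,
\begin{equation}\label{eq:pde}
\partial_0^\beta u=\tfrac12\Delta u,\quad u(0,\cdot)=f,\qquad\text{solved by}\qquad u(t,x)=\E\big[f(x+B_{\tau_\infty(t)})\big].
\end{equation}
Their last remark asks whether some random walk of CTRW type scales to this model, and how its paths differ from the trapped paths of $B_{\tau_1}$. Later work has extended the derivative and studied the lifetime for other L\'evy processes \cite{Li,BLS,CCR}. As far as we know, these two questions have remained open. Note that $\tau_\infty(t)$ is specified for each $t$ separately. Hence \eqref{eq:pde} only prescribes one-time laws, and it is the microscopic model that has to select a process.

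We show that \eqref{eq:pde} is the equation of a walker that remembers where it has been. Let $\xi$ be a positive integer-valued random variable with a regularly varying tail of index $-\beta$. Put $X_0=0$ and
\begin{equation}\label{eq:walk}
X_m=X_{m-\xi_m}+\eta_m,\qquad m\ge1,
\end{equation}
where the lags $\xi_m$ are independent copies of $\xi$ conditioned on $\xi\le m$, and the $\eta_m$ are independent centred steps in $\R^d$. The conditioning says that the walker cannot recall a time before its birth, and this is what produces the censoring. Indeed, if $p_k=\Pp[\xi=k]$ and $Q$ is the transition operator of one step, then $u_m(x)=\E[f(x+X_m)]$ satisfies
\[
\sum_{k=1}^m p_k\,(u_m-u_{m-k})=\sum_{k=1}^m p_k\,(Q-1)u_{m-k},
\]
whose left-hand side is a discrete version of \eqref{eq:der}. Our assumptions also cover the model of animal and human mobility of Boyer and Romo-Cruz \cite{BR}, who found by formal calculations a sub-diffusive regime outside the universality class of the CTRW. The results below identify this class.

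Joining each $m\le n$ to $m-\xi_m$ gives a random tree $T_n$, along whose branches $X$ is an ordinary random walk. With $a_n=1/(\Gamma(1-\beta)\Pp[\xi>n])$, we first prove (Theorem \ref{thm:fdd}) that
\[
a_n^{-1/2}X_{\fl{nt}}\to Y_t\quad\text{in finite-dimensional distributions},\qquad Y_t\overset{\text{law}}=B_{\tau_\infty(t)} .
\]
The one-time laws show no change at $\beta=1/2$, but the process does. For $\beta\le1/2$ the variables $Y_t$ are independent, the occupation measure of the walk has a deterministic limit, and the rescaled trees have no compact limit. For $\beta>1/2$ we construct a compact random real tree $\T$ out of coalescing censored stable processes. Our main result (Theorems \ref{thm:tree} and \ref{thm:ghp}) is that
\[
a_n^{-1}T_n\to\T\quad\text{in the Gromov--Hausdorff--Prokhorov topology},\qquad \dim_H\T=1/\beta,
\]
and that the walk converges, jointly with the tree, to the Brownian motion indexed by $\T$. Its occupation measure now remains random in the limit. The tree $\T$ appears to be new. Its dimension lies in $(1,2)$, so it is neither the Brownian tree of \cite{Ald} nor a stable tree.

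We then describe the paths of $Y$ for $\beta>1/2$ (Theorem \ref{thm:paths}). We prove that
\[
\E\big[|Y_t-Y_s|^2\big]\asymp t^{1-\beta}(t-s)^{2\beta-1},\qquad 0\le s<t,
\]
that $Y$ is never trapped, and that its range has dimension $\min\{d,2/\beta\}$. Moreover, its essential range on any interval $(s,t)$, however short, equals its essential range on $(0,t)$. In particular, $Y$ has no one-sided limit at any positive time. For the first question of \cite{DTX} in its narrower sense, Proposition \ref{prop:ctrw} also gives a CTRW, with age-dependent waiting times, whose one-time laws scale to \eqref{eq:pde}.

Some ingredients are known. A single ancestral line of $T_n$ is a random walk with a barrier, whose scaling limit was found in \cite{IM,HM}. The threshold $1/2$ for the intersection of stable ranges is classical \cite{Haw}. It also decides whether ancestral lines meet in the stationary graph on $\mathbb Z$ of Hammond and Sheffield \cite{HS} and in the seed bank model of \cite{BGKS}. Recursive trees were used in \cite{MU} to study walks whose memory kernel depends on the recalled time rather than on the lag, and a recursive tree with a sliding window of memory is studied in \cite{ABDMS}. We know of no earlier scaling limit for the whole tree $T_n$, or for the walk \eqref{eq:walk} at several times. Our construction follows the pattern of Wilson's algorithm \cite{Wil}, and our compactness argument is in the spirit of Schramm's \cite{Sch}. What makes the proofs short is that ancestral lines are monotone. A spanned subtree is then determined by the pairwise first meetings of independent lines, and successive attempts of a line to join the tree use disjoint sets of lags.

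Section \ref{sec:prelim} sets up the notation, the walk and the coalescing processes. Section \ref{sec:fdd} proves the finite-dimensional limit and the phase transition. Section \ref{sec:tree} constructs $\T$ and proves convergence to it, and Section \ref{sec:paths} treats the paths.

\section{Preliminary notation and definitions}\label{sec:prelim}

We fix $\beta\in(0,1)$ and $d\in\N$. The letters $c,C$ denote positive constants which depend only on $\beta$, $d$ and the data of Definition \ref{def:walk}, and $f\asymp g$ means $cg\le f\le Cg$. We use the Orlicz norm
$\|U\|_\psi=\inf\{\lambda>0:\E[e^{|U|/\lambda}]\le2\}$.
Recall that a bound on $\|U\|_\psi$ is equivalent, up to constants, to an exponential bound on the tail of $|U|$, and that
\begin{equation}\label{eq:max}
\E\Big[\max_{i\le k}|U_i|\Big]\le C\log(k+1)\max_{i\le k}\|U_i\|_\psi .
\end{equation}
Statements of \cite{DTX} are numbered as in its arXiv version.

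\subsection{The censored process}

Let $S$ be the subordinator with $\E[e^{-\lambda S_s}]=e^{-s\lambda^\beta}$, whose L\'evy density is $\nu$. It crosses any fixed level $g>0$ by a jump from strictly below to strictly above $g$. The crossing time has mean $g^\beta/\Gamma(1+\beta)$, and the overshoot has the law of $gV$, where
\begin{equation}\label{eq:V}
\Pp[V\in{\rm d}v]=\frac{\sin(\pi\beta)}{\pi}\frac{{\rm d}v}{v^{\beta}(1+v)},\quad v>0,
\end{equation}
see \cite[Chapter III]{Ber}.

The \emph{censored process} $Z$ started at $t>0$ follows $t-S$, but omits every jump that would take it out of $(0,\infty)$. Let $\tau_1<\tau_2<\cdots$ be the times of the omitted jumps and $\tau_\infty$ their limit. By \cite[Lemma 4.1 and Theorem 4.2]{DTX}, each $Z_{\tau_j}$ has a density on $(0,t)$, $Z_{\tau_\infty-}=0$, and $\E[\tau_\infty]=Ct^\beta$. We put $Z_s=0$ for $s\ge\tau_\infty$ and define
\[
R=\text{the closure of }\{Z_s:s\ge0\},\qquad L(z)=\inf\{s:Z_s\le z\},\quad z\ge0 .
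\]
Since $Z$ decreases strictly on $[0,\tau_\infty]$, the function $L$ is continuous, with $L(0)=\tau_\infty$.

\begin{remark}\label{rmk:range}$ $
\begin{enumerate}[(i)]
\item The set $R$ contains the nonnegative part of the closed range of $t-S$, because the two processes agree until $t-S$ becomes negative.
\item The set $R\setminus\{0\}$ is covered by countably many closed stable ranges, started at $t,Z_{\tau_1},Z_{\tau_2},\dots$. In particular, $\Pp[z\in R]=0$ for each fixed $z\notin\{0,t\}$.
\item Let $f\in C_b^2(\R^d)$, let $B$ be an independent Brownian motion, and define $u$ by the expectation in \eqref{eq:pde}. The heat equation and the Markov property of $Z$ give $u(t,x)-f(x)=\E[\int_0^{\tau_\infty}\frac12\Delta u(Z_s,x)\dd s]$. By scaling, $\Delta u(\cdot,x)$ is continuous. So $u$ solves \eqref{eq:pde}, by \cite[Proposition 4.5 and Theorem 3.2]{DTX}.
\end{enumerate}
\end{remark}

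\subsection{Random walks with memory}

\begin{definition}\label{def:walk}
Let $(\xi,\eta)$ be a random element of $\N\times\R^d$, and let $(\xi_m,\eta_m)$, $m\in\N$, be independent pairs. Assume that
\begin{enumerate}[(i)]
\item $\overline F(r)=\Pp[\xi>r]$ is regularly varying of index $-\beta$, and $\Pp[\xi=1]>0$;
\item $\eta$ is centred with identity covariance, and every $\eta_m$ is centred;
\item the law of $(\xi_m,\eta_m)$ has a density $h_m$ with respect to that of $(\xi,\eta)$, with $h_m=0$ on $\{\xi>m\}$ and $1\le h_m\le1+C\overline F(m)$ on $\{\xi\le m\}$.
\end{enumerate}
The \emph{walk with memory} is given by $X_0=0$ and \eqref{eq:walk}.
\end{definition}

\begin{example}\label{ex}$ $
\begin{enumerate}[(i)]
\item The model of the Introduction has $\eta$ independent of $\xi$ and $h_m=1/\Pp[\xi\le m]$ on $\{\xi\le m\}$.
\item In the model of \cite{BR}, with probability $1-\theta$ the walker takes a nearest-neighbour step. With probability $\theta\in(0,1)$ it moves to $X_{m-k}$, where $k\le m$ is chosen with weight $k^{-1-\beta}$. After rescaling the lattice, this satisfies Definition \ref{def:walk}, with $\xi=1$ for steps and $\eta=0$ for relocations.
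\end{enumerate}
\end{example}

For $r\ge1$ let $a_r=1/(\Gamma(1-\beta)\overline F(r))$. This is nondecreasing and regularly varying of index $\beta$, and Potter's bounds \cite[Theorem 1.5.6]{BGT} give
\begin{equation}\label{eq:potter}
c\,r/r'\le a_r/a_{r'}\le C(r/r')^{\beta/2},\qquad 1\le r\le r'.
\end{equation}
We call $\pi(m)=m-\xi_m$ the \emph{parent} of the site $m$, and set $\pi(0)=0$, $\eta_0=0$. This defines a tree $T_n$ on $\{0,\dots,n\}$, rooted at $0$, with graph distance $\dist$. The \emph{lineage} of $v$ is the Markov chain $v,\pi(v),\pi^2(v),\dots$. It reaches $0$ after $H(v)$ steps, and its \emph{displacement}
\[
M_j=X_v-X_{\pi^j(v)}=\sum_{i<j}\eta_{\pi^i(v)}
\]
is a martingale whose increments have bounded second moments. We write $v\wedge w$ for the largest common site of the lineages of $v$ and $w$, and $\anc G$ for the union of the lineages of the sites in $G$. The rescaled quantities are
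\[
Y^n_t=a_n^{-1/2}X_{\fl{nt}},\qquad D^n(s,t)=a_n^{-1}\dist(\fl{ns},\fl{nt}).
\]

\begin{remark}\label{rmk:coupling}$ $
\begin{enumerate}[(i)]
\item A lineage can be generated from \textit{i.i.d.} copies $(\xi_i',\eta_i')$ of $(\xi,\eta)$. At step $i$, from a site $y\ge1$, use $(\xi_i',\eta_i')$ if $\xi_i'\le y$. Otherwise use a \emph{substitute} with density $(h_y-1)\mathbf 1_{\{\xi\le y\}}/\overline F(y)\le C$. The substitutes are tight, uniformly in $y$. As in Remark \ref{rmk:range}-(i), the lineage of $v$ contains every nonnegative site of the free walk $v-\xi_1'-\dots-\xi_i'$, $i\ge0$.
\item A lineage only uses the pairs attached to the sites it visits. So $\anc{\{v_1,\dots,v_k\}}$, with the values of $X$ on it, can be generated from $k$ \emph{independent} lineages, taken in turn. Each one is stopped when it first visits a site retained from the earlier ones.
\end{enumerate}
\end{remark}

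\subsection{Coalescing censored processes}

The following is the continuous analogue of Remark \ref{rmk:coupling}-(ii).

\begin{definition}\label{def:glue}
Let $t_1,\dots,t_k>0$ be distinct. Take censored processes $Z^j$ started at $t_j$ and Brownian motions $B^j$ in $\R^d$, all independent. Put $m_{ij}=\max(R^i\cap R^j)$, $e_1=0$, and
\begin{equation}\label{eq:e}
e_j=\max\{m_{ij}:\ i<j,\ m_{ij}\ge e_i\},\qquad j\ge2,
\end{equation}
and let $p(j)$ be the least $i$ attaining this maximum. The $j$-th \emph{branch} is the segment $[0,L^j(e_j)]$. Its point $0$ is its \emph{tip} $\rho(t_j)$. The other end of branch $1$ is the \emph{root} $\rho(0)$. For $j\ge2$, the other end of branch $j$ is glued to the point $L^{p(j)}(e_j)$ of branch $p(j)$.

On the resulting real tree, let $W$ be the continuous function which vanishes at the root and equals $W(\rho(t_j))-B^j_s$ at the point $s$ of branch $j$. We write $D(s,t)$ for the distance between $\rho(s)$ and $\rho(t)$, and $Y_t=W(\rho(t))$.
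\end{definition}

\begin{remark}\label{rmk:glue}
Given the tree, $W$ is the Brownian motion indexed by it. That is, $W$ is a centred Gaussian field whose increment between two points at distance $\ell$ has covariance $\ell$ times the identity. Also,
\[
Y_{t_1}=B^1_{\tau^1_\infty},\qquad D(t_1,t_2)=L^1(m_{12})+L^2(m_{12}).
\]
Because the paths are monotone, \eqref{eq:e} is the largest point of $R^j$ in $\bigcup_{i<j}R^i\cap[e_i,\infty)$. Hence the same recipe, applied to independent lineages and their displacements, is exactly the procedure of Remark \ref{rmk:coupling}-(ii).
\end{remark}

\section{Scaling limit of the walk}\label{sec:fdd}

\begin{theorem}\label{thm:fdd}
Let $\beta\in(0,1)$, $t_0=0$, and let $t_1,\dots,t_k>0$ be distinct. Then
\[
\big(D^n(t_i,t_j),\,Y^n_{t_i}\big)_{0\le i,j\le k}\longrightarrow\big(D(t_i,t_j),\,Y_{t_i}\big)_{0\le i,j\le k}\quad\text{in law}.
\]
In particular, the laws in Definition \ref{def:glue} are consistent and do not depend on the order of the times, and $Y^n_t$ converges in law to $B_{\tau_\infty(t)}$. If $\beta\le1/2$, then $Y_{t_1},\dots,Y_{t_k}$ are independent, and $D(t_i,t_j)=\tau_\infty^i+\tau_\infty^j$ for $1\le i<j\le k$.
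\end{theorem}

We prove the theorem in Section \ref{sec:several}, after studying one and then two lineages.

\subsection{One lineage}

Let $N(v,r)$ be the number of steps that the lineage of $v$ takes to enter $[0,(v-r)^+]$. Thus $N(v,v)=H(v)$.

\begin{lemma}\label{lem:time}
For all sites $v$ and all $r\ge1$, we have $\|N(v,r)\|_\psi\le Ca_r$.
\end{lemma}

\begin{proof}
Consider a window $(w,w+r]$ with $w\ge r$. If $r$ exceeds a suitable constant $r_0$, then from every site $y$ of the window
\[
\Pp[\xi_y>r/2]\ge\Pp[r/2<\xi\le r]\ge c/a_r .
\]
Two such steps take the lineage out of the window. So the time spent there is stochastically dominated by a sum of two geometric variables of mean at most $Ca_r$, and its norm is at most $Ca_r$. For $r\le r_0$ this time is at most $r_0+1$, and the same bound holds. This proves the lemma if $v\ge2r$. If $v<2r$, cover the sites of $(0,v]$ by $\{1\}$ and the windows $(2^j,2^{j+1}]$ with $1\le 2^j<v$, and add the norms using \eqref{eq:potter}.
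\end{proof}

By Doob's inequality, the displacement of the lineage of $v\ge1$ satisfies
\begin{equation}\label{eq:doob}
\E\Big[\max_j|M_j|^2\Big]\le C\,\E[H(v)]\le Ca_v .
\end{equation}
Apart from the displacement, the next lemma is essentially contained in \cite{IM,HM}.

\begin{lemma}\label{lem:one}
Let $t>0$ and $v=\fl{nt}$. Then
\[
\Big(n^{-1}\pi^{\fl{a_ns}}(v),\ a_n^{-1/2}M_{\fl{a_ns}}\Big)_{s\ge0}\longrightarrow\big(Z_s,\,B_{s\wedge\tau_\infty}\big)_{s\ge0},\qquad a_n^{-1}H(v)\longrightarrow\tau_\infty,
\]
jointly in law, with the Skorokhod $J_1$ topology on paths. Here $Z$ starts at $t$ and $B$ is independent of $Z$.
\end{lemma}

\begin{proof}
Generate the lineage as in Remark \ref{rmk:coupling}-(i). The processes $n^{-1}\sum_{i\le a_ns}\xi_i'$ and $a_n^{-1/2}\sum_{i\le a_ns}\eta_i'$ converge jointly to $(S,B)$. The limits are independent, since any joint limit is a L\'evy process with one pure jump component and one Brownian component. We may assume that this convergence is almost sure, and we build $Z$ from $S$.

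At time $\tau_1$ the process $S$ jumps strictly across the level $t$. So for large $n$ the first substitution occurs at the step corresponding to this jump, and the rescaled lineage converges up to that step. The substitute is tight, hence negligible on our scales. We can repeat the argument from $Z_{\tau_1}>0$, and so on. For each fixed $j$, this gives convergence in probability up to and including the $j$-th substitution.

Suppose that the lineage is then in $[0,\eps n]$. By \eqref{eq:doob} and \eqref{eq:potter}, the remaining number of steps and the square of the largest remaining displacement have conditional means at most $C\eps^{\beta/2}a_n$. Since $Z_{\tau_j}\to0$ and $\tau_j\to\tau_\infty$, we conclude by letting $j\to\infty$ and then $\eps\to0$.
\end{proof}

\begin{remark}\label{rmk:one}
Let $R^n$ be the set of sites of the lineage divided by $n$, and let $L^n(z)=a_n^{-1}\min\{j:\pi^j(v)\le nz\}$. If the convergence in Lemma \ref{lem:one} is almost sure, then $R^n\to R$ in the Hausdorff metric. Also, $L^n\to L$ pointwise, and hence uniformly, because these functions are monotone and $L$ is continuous. Fatou's Lemma and Lemma \ref{lem:time} then show that, for $Z$ started at $t$,
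\begin{equation}\label{eq:EL}
\E[L(z)]\le C(t-z)^\beta,\qquad 0\le z\le t .
\end{equation}
\end{remark}

\subsection{Two lineages}

\begin{lemma}\label{lem:merge}
Let $\beta>1/2$. For every $\delta>0$ there exists $A\in\N$ such that
\begin{equation}\label{eq:merge}
\Pp[v\wedge w\ge w-Ar]\ge1-\delta\quad\text{for all }r\in\N\text{ and all sites }w\le v\le w+r .
\end{equation}
Consequently,
\begin{equation}\label{eq:tight}
\lim_{\lambda\to\infty}\ \sup_{r\in\N}\ \sup_{|v-w|\le r}\Pp[\dist(v,w)>\lambda a_r]=0 .
\end{equation}
\end{lemma}

\begin{proof}
We may assume $w>Ar$. By Remark \ref{rmk:coupling}, it is enough to bound from below the probability $P$ that two independent free walks, started at $v$ and $w$, share a site in $[w-Ar,w]$.

Let $u(k)$ be the probability that $k$ is a partial sum of the $\xi_i'$, with $u(0)=1$. As $\beta>1/2$ and $\xi$ is aperiodic, the renewal theorem of Garsia and Lamperti \cite{GL} gives $u(k)\sim\sin(\pi\beta)/(\pi k\overline F(k))$. So $u$ is regularly varying of index $\beta-1$, and $U(r)=\sum_{0\le k\le r}u(k)^2$ is regularly varying of index $2\beta-1>0$. Put $g=v-w$. Computing the expected number of shared sites in the window, and using the Markov property at the first of them, we get
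\[
\sum_{k=0}^{Ar}u(k)u(k+g)\le P\,U(Ar).
\]
Therefore
\[
P\ge\Big(1-\frac{U(\sqrt A\,r)}{U(Ar)}\Big)\inf_{k\ge\sqrt Ar}\frac{u(k+g)}{u(k)} .
\]
By Potter's bounds and the uniform convergence theorem \cite[Section 1.5]{BGT}, both factors tend to $1$ as $A\to\infty$, uniformly in $r\in\N$ and $0\le g\le r$. This proves \eqref{eq:merge}. On the event in \eqref{eq:merge} we have $\dist(v,w)\le N(v,(A+1)r)+N(w,Ar)$, so \eqref{eq:tight} follows from Lemma \ref{lem:time}.
\end{proof}

The next lemma locates the phase transition.

\begin{lemma}\label{lem:leap}
Let $Z,Z'$ be independent censored processes started at $t>s>0$. Put $m=\max(R\cap R')$ and $D(s,t)=L(m)+L'(m)$.
\begin{enumerate}[(i)]
\item If $\beta\le1/2$, then $m=0$ almost surely.
\item If $\beta>1/2$, then
\begin{equation}\label{eq:ED}
\E[D(s,t)]\asymp t^{1-\beta}(t-s)^{2\beta-1}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
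We first let the free processes $t-S$ and $s-S'$ leapfrog. Put $x_0=t$ and $x_1=s$. In leap $j\ge0$, the process standing at $x_j$ runs until it falls below $x_{j+1}$, and it lands at a point $x_{j+2}$. Let $g_j=x_j-x_{j+1}$ and $g=g_0=t-s$. By the strong Markov property, $g_j=gV_1\cdots V_j$ with \textit{i.i.d.} variables $V_i$ of law \eqref{eq:V}. The closed range of the process making leap $j$ misses $(x_{j+2},x_{j+1}]$. So the two closed ranges have no common point above
\[
x_\infty=\lim_jx_j=s-g\Sigma,\qquad \Sigma=\sum_{j\ge1}V_1\cdots V_j ,
\]
and $x_\infty$ belongs to both of them when it is finite. From \eqref{eq:V},
\[
\E[V^\lambda]=\frac{\sin(\pi\beta)}{\sin(\pi(\beta-\lambda))}\quad(\beta-1<\lambda<\beta),\qquad \E[\log V]=\pi\cot(\pi\beta).
\]

(i) Here $\log g_j$ is a non-degenerate random walk with nonnegative mean step, so $\limsup_jg_j=\infty$ and $\Sigma=\infty$. Hence two independent closed stable ranges with distinct starting points are almost surely disjoint. Apply this to each pair of the ranges in Remark \ref{rmk:range}-(ii). Their starting points are almost surely distinct, because $s\ne t$ and the others have densities.

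(ii) Put $q=2\beta-1\in(0,\beta)$. Then $\E[V^q]=1$, $\E[V^q\log^+V]<\infty$, and $\log V$ has a density. Under these conditions the Kesten--Goldie theorem \cite[Theorem 4.1]{Gol} gives
\begin{equation}\label{eq:KG}
\lim_{x\to\infty}x^q\,\Pp[\Sigma>x]\in(0,\infty).
\end{equation}
Build $Z,Z'$ from $S,S'$. By Remark \ref{rmk:range}-(i), $m\ge x_\infty$.

For the upper bound, let $z_j=(s-2^jg)^+$, $j\ge0$. By \eqref{eq:EL}, the two processes spend a mean time at most $Cg^\beta$ above $z_0$. If $z_j>0$, then the time spent in $(z_{j+1},z_j]$ contributes to $D(s,t)$ only when $m<z_j$. This event has probability at most $\Pp[\Sigma>2^j]\le C2^{-jq}$, and it is determined by the two paths up to the times $L(z_j)$ and $L'(z_j)$. The strong Markov property and \eqref{eq:EL} yield
\[
\E[D(s,t)]\le Cg^\beta+C\sum_{j\ge0:\,2^jg<s}2^{-jq}(2^jg)^\beta\le Cg^qt^{\beta-q},
\]
and $\beta-q=1-\beta$.

For the lower bound, note that the event $\{x_{j+1}>0\}$ is decided before leap $j$. On this event no jump has been omitted in the earlier leaps, and $m\le x_{j+1}$. Moreover, the process making leap $j$ agrees with its censored version, and stays above $x_{j+1}$, until the final jump of the leap. So the whole duration of the leap contributes to $D(s,t)$. Since $\sum_{j\ge1}g_j^\beta\ge(g\Sigma)^\beta$, we obtain
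\[
\Gamma(1+\beta)\,\E[D(s,t)]\ge\sum_{j\ge0}\E\big[g_j^\beta;\,x_{j+1}>0\big]\ge g^\beta+(s/2)^\beta\,\Pp[s/2<g\Sigma<s].
\]
If $s/g$ exceeds a large constant, then $s\asymp t$ and the last term is at least $c\,s^\beta(g/s)^q$ by \eqref{eq:KG}. Otherwise $g\asymp t$, and the term $g^\beta$ suffices.
\end{proof}

Note that \eqref{eq:ED} also holds for $s=0$, where $D(0,t)=\tau_\infty$.

\begin{lemma}\label{lem:meet}
Take two independent lineages started at $\fl{nt}$ and $\fl{ns}$, $t>s>0$, and realise the convergence in Lemma \ref{lem:one} almost surely for both. Let $nm^n$ be their largest common site. Then $m^n\to m$ in probability.
\end{lemma}

\begin{proof}
The Hausdorff convergence of the ranges gives $\limsup_nm^n\le m$. By Lemma \ref{lem:leap}-(i), this settles the case $\beta\le1/2$.

Let $\beta>1/2$, fix $\delta,\eps>0$, and take $A=A(\delta)$ from Lemma \ref{lem:merge}. Explore the two lineages by always moving the one at the larger site. Stop as soon as they are at most $\eps n$ apart, and let $n\zeta^n$ be the smaller site at that moment. By the strong Markov property and \eqref{eq:merge},
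\[
\Pp\big[m^n<\zeta^n-A\lceil\eps n\rceil/n\big]\le\delta .
\]
For large $n$, each lineage has a site within $\eps n/2$ of $nm$. Call these sites $x\ge x'$. If the exploration has not stopped earlier, then at some stage the larger of the two current sites is $x$. The other lineage is then at its largest site in $[0,x]$, which is at least $x'$, so the exploration stops. Hence $\zeta^n\ge m-2\eps$ for large $n$, and
\[
\limsup_n\Pp\big[m^n<m-(A+3)\eps\big]\le\delta .
\]
Let $\eps\to0$ and then $\delta\to0$.
\end{proof}

\subsection{Several lineages}\label{sec:several}
$ $\medskip

\begin{proof} \emph{[of Theorem \ref{thm:fdd}]}
Take $k$ independent lineages started at the sites $\fl{nt_j}$, converging almost surely as in Lemma \ref{lem:one}. By Remark \ref{rmk:glue}, the discrete tree is obtained from them by the recipe of Definition \ref{def:glue}. We mark its rescaled ingredients by a superscript $n$. By Lemma \ref{lem:meet}, after passing to a further subsequence of any given subsequence, $m_{ij}^n\to m_{ij}$ almost surely for all $i\ne j$.

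There are no ties among the positive $m_{ij}$. Indeed, if $l\notin\{i,j\}$, then $m_{ij}$ is independent of $R^l$, and it differs from $t_l$ because $t_l\notin R^i$. So Remark \ref{rmk:range}-(ii) shows that almost surely $m_{ij}=0$ or $m_{ij}\notin R^l$.

We show by induction on $j$ that $e^n_j\to e_j$. Let $i<j$. If $m_{ij}>0$, then $m_{ij}\ne e_i$, so for large $n$ the condition $m^n_{ij}\ge e_i^n$ holds exactly when $m_{ij}\ge e_i$. If $m_{ij}=0$, then $m_{ij}^n\to0$, whether the condition holds or not. This proves $e_j^n\to e_j$. If $e_j>0$, it also proves that $p^n(j)=p(j)$ for large $n$.

By Remark \ref{rmk:one}, the lengths of all branches converge, and so do the attachment points of the branches with $e_j>0$. Suppose $e_j=0$. The discrete path from the attachment point of branch $j$ to the root consists of at most $k$ pieces of lineages, all lying in $[0,ne^n_j]$. Their rescaled lengths tend to $0$, because $L^{n,i}\to L^i$ uniformly and $L^i$ is continuous at $0$. So this attachment point converges to the root, as it does in the limiting tree. Finally, the rescaled displacements converge uniformly to continuous paths. Therefore all distances and positions converge.

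If $\beta\le1/2$, then all $e_j$ vanish by Lemma \ref{lem:leap}-(i), so $Y_{t_j}=B^j_{\tau^j_\infty}$ and $D(t_i,t_j)=\tau^i_\infty+\tau^j_\infty$.
\end{proof}

\begin{remark}\label{rmk:finite}
The proof gives slightly more. The rescaled subtree spanned by the sites $\fl{nt_j}$, and the set of values of $a_n^{-1/2}X$ on it, converge jointly to the tree of Definition \ref{def:glue} and to its image under $W$.
\end{remark}

\begin{corollary}\label{cor:small}
Let $\beta\le1/2$. For every bounded continuous $f$,
\[
\frac1n\sum_{m<n}f\big(a_n^{-1/2}X_m\big)\longrightarrow\int_0^1\E\big[f(B_{\tau_\infty(t)})\big]\dd t\quad\text{in probability}.
\]
No subsequence of $(T_n,a_n^{-1}\dist)$ is tight for the Gromov--Hausdorff topology.
\end{corollary}

\begin{proof}
The average equals $\int_0^1f(Y^n_t)\dd t$. By Theorem \ref{thm:fdd} and dominated convergence, its mean converges to the stated limit and its variance tends to $0$. Next take $k$ distinct times in $[1/2,1]$. The tips with $\tau^i_\infty>1$ are at mutual distances greater than $2$. By scaling and independence, their number tends to infinity in probability as $k\to\infty$. So the number of unit balls needed to cover the rescaled tree tends to infinity in probability.
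\end{proof}

The one-time laws can also be realised by a CTRW, by means of Siegmund's duality \cite{Sie}.

\begin{proposition}\label{prop:ctrw}
In Example \ref{ex}-(i), assume that $p_k=\Pp[\xi=k]$ is nonincreasing. Let $0=\sigma_0<\sigma_1<\cdots$ be the Markov chain with
\[
\Pp[\sigma_{i+1}-\sigma_i\ge k\mid\sigma_i=z]=\Pp[\xi\ge k\mid\xi\le z+k],\qquad k\in\N,
\]
and let a walker take an independent step of law $\eta$ at each time $\sigma_i$. Then its position just before time $m$ has the law of $X_m$. In particular, its position just before time $\fl{nt}$, divided by $a_n^{1/2}$, converges in law to $B_{\tau_\infty(t)}$.
\end{proposition}

\begin{proof}
The right-hand side equals $(p_k+\dots+p_{k+z})/\Pp[\xi\le z+k]$, which decreases from $1$ to $0$ in $k$. So the chain is well defined. For $j=1$ and all sites $y,z$, its definition reads
\[
\Pp[\pi^j(y)\le z]=\Pp[\sigma_j\ge y\mid\sigma_0=z].
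\]
The Markov property extends this identity to all $j$ by induction. Taking $z=0$ shows that $H(m)$ has the law of $\#\{i\ge0:\sigma_i<m\}$. Finally, $X_m$ is a sum of $H(m)$ independent steps.
\end{proof}

\section{The censored tree}\label{sec:tree}

From now on $\beta>1/2$. By scaling, there is no loss in restricting time to $[0,1]$. Let $\mathbb D_k=\{j2^{-k}:0\le j\le2^k\}$, $\mathbb D=\bigcup_k\mathbb D_k$, and $t^{(k)}=2^{-k}\lceil2^kt\rceil$. List $\mathbb D\setminus\{0\}$ level by level, and apply Definition \ref{def:glue} to this infinite sequence. Let $\T_k$ be the tree spanned by $\rho(\mathbb D_k)$. We define the \emph{censored tree} $\T$ as the completion of $\bigcup_k\T_k$. As in \cite{Ald}, we may realise it in $\ell^1$ by laying the branches along different coordinate directions.

\begin{theorem}\label{thm:tree}
Let $\beta\in(1/2,1)$.
\begin{enumerate}[(i)]
\item Almost surely, $\T$ is a compact real tree whose Hausdorff and Minkowski dimensions equal $1/\beta$. The field $W$ extends to $\T$, and is H\"older continuous of every order less than $1/2$.
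\item For each $t\in[0,1]$, the limit $\rho(t)=\lim_k\rho(t^{(k)})$ exists almost surely. The resulting $D$ and $Y=W\circ\rho$ are jointly measurable and have the finite-dimensional laws of Definition \ref{def:glue}.
\item Almost surely, the image $\mu$ of the Lebesgue measure under $\rho$ has full support in $\T$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:ghp}
Let $\beta\in(1/2,1)$, and let $\mu_n$ be the uniform probability on $T_n$. The following convergences hold jointly in law.
\begin{enumerate}[(i)]
\item $(T_n,a_n^{-1}\dist,0,\mu_n)\to(\T,D,\rho(0),\mu)$ in the rooted Gromov--Hausdorff--Prokhorov topology \cite{ADH}.
\item $Y^n\to Y$ in $L^1([0,1];\R^d)$.
\item If $\eta$ is bounded, then $\{a_n^{-1/2}X_m:m\le n\}\to W(\T)$ in the Hausdorff metric.
\end{enumerate}
\end{theorem}

\begin{remark}
By (ii), the occupation measure of the rescaled walk converges in law to the image of $\mu$ under $W$. In contrast to Corollary \ref{cor:small}, this limit is not deterministic. Indeed, it has compact support, whereas its mean has full support.
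\end{remark}

Both theorems rest on the estimate of the next subsection.

\subsection{The time needed to join the tree}

\begin{lemma}\label{lem:join}
Let $r\in\N$, and let $G$ be a set of sites which meets $[y-r,y]$ for every site $y\le v$. Then $\|\dist(v,\anc G)\|_\psi\le Ca_r$.
\end{lemma}

\begin{proof}
Take $A$ from Lemma \ref{lem:merge} with $\delta=1/2$, and put $r'=(A+1)r$. Let $y_0=v$. Given $y_i$, let $y_{i+1}$ be the first site of its lineage in $[0,(y_i-r')^+]$, reached after $N_i=N(y_i,r')$ steps. Let $w_i$ be the largest site of $G$ in $[y_i-r,y_i]$. We say that trial $i$ \emph{succeeds} if $y_i\wedge w_i\ge w_i-Ar$. In that case the lineage of $v$ enters $\anc G$ no later than at $y_{i+1}$.

Given $y_i$, the outcome of trial $i$ and the pair $(N_i,y_{i+1})$ depend only on the lags $\xi_m$ with $(y_i-r')^+<m\le y_i$. The earlier trials only involve sites above $y_i$. So, conditionally on the earlier trials, trial $i$ succeeds with probability at least $1/2$. By Lemma \ref{lem:time} and \eqref{eq:potter}, there is also a constant $C_1$ such that $\exp\{N_i/(C_1a_r)\}$ has conditional mean at most $2$. Hence, for all $k\ge0$ and $\lambda>0$,
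\[
\Pp\big[\dist(v,\anc G)>\lambda C_1a_r\big]\le2^{-k}+\Pp\Big[\sum_{i<k}N_i>\lambda C_1a_r\Big]\le2^{-k}+2^ke^{-\lambda}.
\]
The choice $k=\fl{\lambda/2}$ gives an exponential tail.
\end{proof}

We will apply the lemma to the nested sets
\[
G_k=\{\fl{nt}:t\in\mathbb D_k\},\qquad\text{with}\quad r=r_k=\lceil n2^{-k}\rceil,
\]
and any $v\le n$. In a rooted tree, the distance from $x$ to the segment joining the root to $y$ is a linear function of the three mutual distances. Since $a_{r_k}/a_n\to2^{-k\beta}$, Theorem \ref{thm:fdd} and Fatou's Lemma therefore give
\begin{equation}\label{eq:join}
\big\|D(\rho(t),\T_k)\big\|_\psi\le C2^{-k\beta},\qquad t\in\mathbb D,\ k\ge0,
\end{equation}
where $D$ also denotes the metric of $\T$.

\subsection{Geometry of the tree}

The lower bound on the dimension uses the following lemma.

\begin{lemma}\label{lem:energy}
For every $p<1/\beta$, we have $\int_{1/2}^1\int_{1/2}^1\E[D(s,t)^{-p}]\dd s\dd t<\infty$.
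\end{lemma}

\begin{proof}
It suffices to prove that
\begin{equation}\label{eq:small}
\int_{1/2}^1\Pp[D(s,t)\le h]\dd t\le Ch^{1/\beta},\qquad s\in[1/2,1],\ h\in(0,1].
\end{equation}
Build $Z,Z'$, started at $t,s$, from independent subordinators $S,S'$. If $D(s,t)\le h$, then $m$ lies in the closures of both $Z([0,h])$ and $Z'([0,h])$.

If in addition $m\le1/4$, then $S_h\ge1/4$ and $S'_h\ge1/4$. This has probability at most $Ch^2\le Ch^{1/\beta}$.

If $m>1/4$, then only jumps larger than $1/4$ are omitted before $m$ is reached. Let $S^\flat$ be $S$ without its jumps larger than $1/4$, and let $J$ be the number of these jumps up to time $h$. Let $K$ be the union of the translates of the closure of $S^\flat([0,h])$ by the $2^J$ subset sums of these jumps. Define $K'$ from $S'$ in the same way. These sets do not depend on $s$ or $t$, and we have $t-m\in K$ and $s-m\in K'$. Hence $t-s\in K-K'$.

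From any stopping time, $S^\flat$ needs more than time $h$ to advance by $h^{1/\beta}$ with probability at least $\Pp[S_1<1]>0$. So the closure of $S^\flat([0,h])$ is covered by $I$ closed intervals of length $h^{1/\beta}$, where $\E[I]\le C$. The variable $J$ is Poisson with bounded mean, and is independent of $I$. Thus the expected Lebesgue measure of $K-K'$ is at most $2h^{1/\beta}\,(\E[2^J]\,\E[I])^2\le Ch^{1/\beta}$, and \eqref{eq:small} follows.
\end{proof}

\begin{proof} \emph{[of Theorem \ref{thm:tree}]}
By \eqref{eq:join} and the Borel--Cantelli Lemma, almost surely
\[
\max_{t\in\mathbb D_{k+1}}D(\rho(t),\T_k)\le Ck2^{-k\beta}\quad\text{for all large }k .
\]
So $\T$ lies within distance $Ck2^{-k\beta}$ of the compact set $\T_k$, and is therefore compact. It is a real tree, being the completion of an increasing union of real trees. The tree $\T_{k+1}$ is obtained from $\T_k$ by adding $2^k$ branches, each no longer than the above maximum. So $\T_k$ has $2^k$ branches and total length $O(k2^{k(1-\beta)})$. It follows that $\T$ is covered by $O(2^k)$ balls of radius $Ck2^{-k\beta}$, and its upper Minkowski dimension is at most $1/\beta$. Given $\T$, the field $W$ is Gaussian with canonical metric proportional to $\sqrt D$. Dudley's entropy bound gives the H\"older continuous extension.

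By \eqref{eq:ED}, $\sum_k\E[D(t^{(k)},t^{(k+1)})]<\infty$, so $\rho(t^{(k)})$ converges almost surely for each $t$. Defining $\rho(t)$ to be the root when the limit does not exist, we get a jointly measurable map. The laws in Definition \ref{def:glue} are consistent, by Theorem \ref{thm:fdd}. They depend continuously on the times, by \eqref{eq:ED} and the identity $\E[|Y_t-Y_s|^2]=d\,\E[D(s,t)]$. Our $(D,Y)$ has these laws at dyadic times, hence at all times. This proves (ii).

By Lemma \ref{lem:energy}, the image under $\rho$ of the Lebesgue measure on $[1/2,1]$ almost surely has finite $p$-energy for every $p<1/\beta$. The energy method gives $\dim_H\T\ge1/\beta$, which completes (i).

For an open interval $J\subseteq(0,1)$, let $\T(J)$ be the support of the image under $\rho$ of the Lebesgue measure on $J$. Almost surely, for all $J$,
\begin{equation}\label{eq:supp}
\T(J)=\text{the closure of }\rho(J\cap\mathbb D).
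\end{equation}
Indeed, the inclusion $\subseteq$ holds because $\rho(t^{(k)})\to\rho(t)$ for almost every $t$. For the converse, \eqref{eq:ED} shows that almost surely $2^k\int_{t-2^{-k}}^tD(s,t)\dd s\to0$ for every $t\in\mathbb D\setminus\{0\}$. This also shows that $\T((0,1))$ contains $\rho(1)$, and it contains $\rho(0)=\lim_k\rho(2^{-k})$ as well.

To prove (iii), it remains to show that $\rho(\mathbb D)$ is dense. Fix $t\in\mathbb D$ and a rational $h>0$. Let $x$ be the ancestor of $\rho(t)$ at distance $h$, or the root if $h>D(0,t)$. Such points are dense in $\T$. The discrete counterpart of $x$ is $y=\pi^{\fl{ha_n}}(\fl{nt})$. The event $\{y=y_0\}$ only involves the lags at sites above $y_0$. The distance from $y_0$ to a site of $G_k\cap[y_0-r_k,y_0]$ only involves the other lags. So \eqref{eq:tight} gives
\[
\lim_{k\to\infty}\limsup_{n\to\infty}\Pp\big[\dist(y,G_k)>\eps a_n\big]=0,\qquad\eps>0 .
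\]
By Theorem \ref{thm:fdd}, $a_n^{-1}\dist(y,G_k)$ converges in law to $D(x,\rho(\mathbb D_k))$, which is a continuous function of the distances between the tips and the root. Hence $x$ is almost surely in the closure of $\rho(\mathbb D)$.
\end{proof}

\subsection{Convergence to the tree}
$ $\medskip

\begin{proof} \emph{[of Theorem \ref{thm:ghp}]}
For each $k$, we approximate the three discrete objects by
\begin{itemize}
\item the rescaled tree $\anc{G_k}$, with the image of the Lebesgue measure under $t\mapsto\fl{nt^{(k)}}$;
\item the step function $t\mapsto Y^n_{t^{(k)}}$;
\item the set $\{a_n^{-1/2}X_v:v\in\anc{G_k}\}$.
\end{itemize}
For fixed $k$, these converge jointly in law to their continuous analogues, by Theorem \ref{thm:fdd} and Remark \ref{rmk:finite}. As $k\to\infty$, the continuous analogues converge almost surely to the three stated limits, by Theorem \ref{thm:tree}. It remains to show that the discrete approximation errors tend to $0$ in probability, when first $n\to\infty$ and then $k\to\infty$.

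(i) The Hausdorff distance between $\anc{G_{j+1}}$ and $\anc{G_j}$ is $\max_{v\in G_{j+1}}\dist(v,\anc{G_j})$. If $2^j<n$, then Lemma \ref{lem:join}, \eqref{eq:max} and \eqref{eq:potter} bound its mean by $C(j+1)2^{-j\beta/2}a_n$. If $2^j\ge n$, then $G_j$ is the whole of $T_n$. Summing over $j\ge k$, we get
\begin{equation}\label{eq:chain}
\E\Big[\max_{v\le n}\dist(v,\anc{G_k})\Big]\le C(k+1)2^{-k\beta/2}a_n .
\end{equation}
The measure $\mu_n$ is within $1/n$ in total variation of the image of the Lebesgue measure under $t\mapsto\fl{nt}$. By \eqref{eq:tight}, for every $\eps>0$,
\[
\lim_{k\to\infty}\limsup_{n\to\infty}\int_0^1\Pp\big[D^n(t,t^{(k)})>\eps\big]\dd t=0,
\]
which controls the Prokhorov distance between the two measures.

(ii) By \eqref{eq:doob}, $\E[|Y^n_t|^2]\le C$. So Theorem \ref{thm:fdd}, dominated convergence and \eqref{eq:ED} give
\[
\lim_{n\to\infty}\int_0^1\E\big[|Y^n_t-Y^n_{t^{(k)}}|\big]\dd t=\int_0^1\E\big[|Y_t-Y_{t^{(k)}}|\big]\dd t\le C2^{-k(\beta-1/2)} .
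\]

(iii) Let $v\in G_{j+1}$ and $N=\dist(v,\anc{G_j})$. The displacement $M$ of the lineage of $v$ now has bounded increments. By Lemma \ref{lem:join} and the maximal Azuma--Hoeffding inequality,
\[
\Pp\Big[\max_{i\le N}|M_i|>\lambda a_{r_j}^{1/2}\Big]\le\Pp[N>\lambda a_{r_j}]+\Pp\Big[\max_{i\le\lambda a_{r_j}}|M_i|>\lambda a_{r_j}^{1/2}\Big]\le Ce^{-c\lambda}.
\]
So, for $2^j<n$, the Hausdorff distance between $X(\anc{G_{j+1}})$ and $X(\anc{G_j})$ has mean at most $C(j+1)2^{-j\beta/4}a_n^{1/2}$. We sum over $j\ge k$ as in \eqref{eq:chain}.
\end{proof}

\section{Path regularity}\label{sec:paths}

The \emph{essential range} of $Y$ on an interval $J$ is the support of the image under $Y$ of the Lebesgue measure on $J$. It does not change if $Y$ is modified on a null set of times.

\begin{theorem}\label{thm:paths}
Let $\beta\in(1/2,1)$. Then
\[
\E\big[|Y_t-Y_s|^2\big]\asymp t^{1-\beta}(t-s)^{2\beta-1},\qquad0\le s<t\le1,
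\]
and the following hold almost surely.
\begin{enumerate}[(i)]
\item $Y$ belongs to the Sobolev space $H^\sigma(0,1)$ for every $\sigma<\beta-1/2$.
\item For every $y\in\R^d$, the set $\{t:Y_t=y\}$ has Lebesgue measure $0$.
\item The essential range of $Y$ on $(0,1)$ is $W(\T)$, and it has Hausdorff dimension $\min\{d,2/\beta\}$.
\item For all $0<s<t\le1$, the essential ranges of $Y$ on $(s,t)$ and on $(0,t)$ are equal. In particular, no function equal to $Y$ almost everywhere has a left or right limit at any point of $(0,1)$.
\end{enumerate}
\end{theorem}

The last assertion comes from the following lemma.

\begin{lemma}\label{lem:recall}
Let $0<z<s<t\le1$ be dyadic. Almost surely, $\rho(z)$ lies in the closure of $\rho((s,t)\cap\mathbb D)$.
\end{lemma}

\begin{proof}
Fix $\eps>0$, $\kappa\in(0,s-z)$ and a small $g=2^{-k}$. Put $v_i=s+ig$ for $0\le i<(t-s)/g$. For $i\ge1$, let $E_i$ be the event that the lineage of $\fl{nv_i}$ leaves the block $(\fl{nv_{i-1}},\fl{nv_i}]$ in fewer than $g^\beta a_n$ steps, and that it does so by landing in $(nz,n(z+\kappa))$. The events $E_i$ depend on disjoint blocks of lags, so they are independent.

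Let $Z$ start at $v_i$. From any point of $(v_{i-1},v_i]$ it jumps into $(z,z+\kappa)$ at rate at least $\kappa\nu(1)$. Moreover, $L(v_{i-1})\ge g^\beta$ whenever $S_{g^\beta}<g$, an event of probability $\Pp[S_1<1]$. By Lemma \ref{lem:one} and the compensation formula,
\[
\liminf_n\Pp[E_i]\ge\kappa\nu(1)\,\E\big[\min\{L(v_{i-1}),g^\beta\}\big]\ge c\kappa g^\beta .
\]
So the probability that no $E_i$ occurs is asymptotically at most $\exp\{-c\kappa(t-s-g)g^{\beta-1}\}$.

Suppose that some $E_i$ occurs, and let $y$ be the landing site for the least such $i$. This site is determined by the lags above $\fl{ns}$. For large $n$ these are independent of the lags at sites in $[1,n(z+\kappa)]$. By \eqref{eq:tight}, the conditional probability that $\dist(y,\fl{nz})>\eps a_n$ is asymptotically at most some $\delta(\kappa)$, which does not depend on $g$ and tends to $0$ with $\kappa$. Theorem \ref{thm:fdd} now gives
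\[
\Pp\Big[\min_{i\ge1}D(v_i,z)\le\eps+g^\beta\Big]\ge1-\delta(\kappa)-\exp\{-c\kappa(t-s-g)g^{\beta-1}\}.
\]
Let $g\to0$, then $\kappa\to0$, and finally $\eps\to0$.
\end{proof}

\begin{proof} \emph{[of Theorem \ref{thm:paths}]}
Given the tree, $Y_t-Y_s$ is centred Gaussian with covariance $D(s,t)$ times the identity. So the mean-square estimate is \eqref{eq:ED}. It shows that
\[
\E\Big[\int_0^1\!\!\int_0^1\frac{|Y_t-Y_s|^2}{|t-s|^{1+2\sigma}}\dd s\dd t\Big]<\infty\quad\text{if and only if}\quad\sigma<\beta-1/2,
\]
which gives (i). For $s<t$ we have $D(s,t)\ge L(s)>0$, where $L$ belongs to the process started at $t$. Hence
\begin{equation}\label{eq:distinct}
\Pp[Y_s=Y_t]=0,\qquad s\ne t .
\end{equation}
By Fubini's Theorem, $\{(s,t):Y_s=Y_t\}$ is almost surely a null set, which gives (ii).

As $W$ is continuous and $\T$ is compact, the essential range of $Y$ on $J$ is $W(\T(J))$. For $J=(0,1)$ this is $W(\T)$, by Theorem \ref{thm:tree}-(iii). Its dimension is at most $\min\{d,2/\beta\}$, by Theorem \ref{thm:tree}-(i). For $0<p<d$, the mean of $|Y_t-Y_s|^{-p}$ is a finite multiple of $\E[D(s,t)^{-p/2}]$. So Lemma \ref{lem:energy} and the energy method give the matching lower bound. This proves (iii).

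Almost surely, the conclusion of Lemma \ref{lem:recall} holds for all dyadic triples at once. Let $0<s<t\le1$ be real and let $z\in(0,t)$ be dyadic. Choosing dyadic $s',t'$ with $\max\{z,s\}<s'<t'<t$, and using \eqref{eq:supp}, we obtain $\rho(z)\in\T((s,t))$. Hence $\T((s,t))=\T((0,t))$, which is the first claim in (iv). By \eqref{eq:supp} and \eqref{eq:distinct}, the set $W(\T((0,t)))$ has positive diameter for every $t>0$. It is contained in the essential range of $Y$ on every one-sided neighbourhood of $t$, which excludes one-sided limits.
\end{proof}

\begin{remark}$ $
\begin{enumerate}[(i)]
\item The fractional kinetic process behaves differently in each respect. It is continuous, it is locally constant at almost every time, its mean-square increment is proportional to $t^\beta-s^\beta$, and its range has dimension $\min\{d,2\}$.
\item Theorem \ref{thm:paths}-(iv) shows that the topology of $L^1$ in Theorem \ref{thm:ghp}-(ii) cannot be replaced by the Skorokhod $J_1$ or $M_1$ topology. The exponent $2\beta-1$ vanishes as $\beta\downarrow1/2$, in agreement with the independence in Theorem \ref{thm:fdd}.
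\item Theorem \ref{thm:paths} concerns the process selected by the walk with memory. Other processes with the one-time laws of \eqref{eq:pde} may have different paths, and we have not studied the functional limit of the CTRW in Proposition \ref{prop:ctrw}.
\end{enumerate}
\end{remark}

\end{document}
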